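\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\cal A}}\newcommand{\B}{{\cal B}}\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}\newcommand{\G}{{\cal G}}\newcommand{\Hh}{{\cal H}}
\newcommand{\N}{{\cal N}}\newcommand{\W}{{\cal W}}\newcommand{\X}{{\mathbb X}}
\newcommand{\Mod}{{\rm Mod}\mbox{-}}\newcommand{\fmod}{{\rm mod}\mbox{-}}
\newcommand{\fun}{(R\mbox{-}{\rm mod},{\bf Ab})}
\newcommand{\free}{k\langle x,y\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pinj}{Pinj}
\DeclareMathOperator{\Inj}{Inj}\DeclareMathOperator{\Spec}{Spec}
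\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Prod}{Prod}

\begin{document}

\title{Pure-injective modules of irrational slope and the free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a tubular algebra over an algebraically closed field $k$ and let $r$ be a positive irrational. We prove that the category of pure-injective $R$-modules of slope $r$, modulo its radical, is equivalent to the category of injective $\free$-modules, modulo its radical. So is the category of all pure-injective $R$-modules.

We also show that every nonzero atomic module of slope $r$ has a superdecomposable pure-injective hull, whatever the cardinality of $k$, and that the category of modules of slope $r$ has no nonzero finitely presented object.
\end{abstract}

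\tableofcontents

\section{Introduction}

Strictly atomic modules are a substitute for finitely presented objects in a definable category; that there are enough of them is a theorem of Makkai \cite{Mak}. Prest \cite{Pr} studied these modules and applied them to the category $\D_r$ of modules of irrational slope $r$ over a tubular algebra $R$. The aim set in that paper is to describe the indecomposable pure-injectives in $\D_r$. By the slope theorem of Reiten and Ringel \cite{RR} and the results for rational slopes in \cite{AK}, these are the only indecomposable pure-injective $R$-modules which remain undescribed.

Harland and Prest \cite{HP} proved that the lattice of pp formulas for $\D_r$ has undefined width. When the base field $k$ is countable, it follows that $\D_r$ contains a superdecomposable pure-injective and continuum many indecomposable ones. For uncountable $k$ that inference is not available. (For string algebras over uncountable fields, see the recent work of Sardar \cite{Sar}.) Angeleri H\"ugel and Kussin \cite{AK} identified the pure-injectives in $\D_r$ as the direct summands of powers of a cotilting module. Kussin and Laking \cite{KL} proposed studying them through the associated heart, in which Rapa \cite{Rap} had constructed some simple objects. Prest showed that the pure-injective hull of a strictly $\D_r$-atomic module has no neg-isolated summand \cite[6.21]{Pr}, and asked whether $\D_r$ has nonzero finitely presented objects.

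Here we determine the pure-injectives of slope $r$ up to an equivalence of categories. Our main result, \ref{main}, is that for every algebraically closed $k$, every tubular $R$ and every positive irrational $r$,
$$\Pinj(\D_r)/\rad\ \simeq\ \Inj(\Mod\free)/\rad .$$
Factoring out the radical does not affect isomorphism classes or direct sum decompositions. So the indecomposable pure-injectives of slope $r$ correspond bijectively to the indecomposable injective modules over the free algebra, and likewise for the superdecomposables. The neg-isolated modules correspond to the hulls of the simple modules with endomorphism ring $k$. The displayed equivalence remains true with $\Mod R$ in place of $\D_r$, \ref{whole}.

This does not give a list of the modules. It shows that, although $R$ is tame, making such a list is exactly as hard as listing the indecomposable injectives over $\free$. The equivalence comes from a Cantor--Bernstein argument and is not canonical, but the essential half of it is an explicit full embedding into $\D_r$, \ref{embed}. Ringel \cite{RiW} showed that arbitrary infinite-dimensional modules behave wildly even over the Kronecker algebra. The pure-injective Kronecker modules are classified, however, so the phenomenon here is a different one.

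The embedding is a direct limit taken along the continued fraction convergents of an irrational number. Limits of that kind appear in \cite{Rap} and, for elliptic and Fargues--Fontaine curves, in the work of Du, Jiang and Liu \cite{DJL}. The hearts we use are analogues of those studied by Polishchuk \cite{Pol} for elliptic curves, and the repeated splitting in our construction resembles that in Glimm's theorem on $C^*$-algebras not of type I.

\vspace{4pt}

The paper is arranged as follows. Section \ref{secback} fixes notation. Section \ref{secatomic} sharpens two general results of \cite{Pr}: the preenvelopes in Makkai's theorem can be taken relatively pure-projective, \ref{pproj}, and the dual of a strictly atomic module has no superdecomposable part, \ref{dual}. Section \ref{secspec} develops the tools for comparing categories of injectives modulo the radical.

Section \ref{secirr} treats $\D_r$. The key step, \ref{key}, produces objects which behave like simple objects towards any given finitely presented one. From it we obtain the embedding and, with a Nullstellensatz \ref{null}, the main theorem. Finally we prove that hulls of nonzero $\D_r$-atomic modules are superdecomposable, \ref{super}, and answer Prest's question in the negative, \ref{nofp}. The facts we quote about tubular algebras and weighted projective lines are listed in Section \ref{sectub} as (T1)--(T6).

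\section{Background}\label{secback}

Modules are right modules unless stated otherwise, and our reference for pp formulas and purity is \cite{PSL}. Let $\D$ be a definable subcategory of $\Mod R$, where for now $R$ is any ring. We write $\Pinj(\D)$ for its category of pure-injectives, $H(M)$ for the pure-injective hull of $M$, and $\rad$ for the Jacobson radical of a ring or additive category. A nonzero module is {\bf superdecomposable} if it has no indecomposable direct summand.

A module $M\in\D$ is $\D$-{\bf atomic} if the pp-type of each finite tuple $\overline a$ from $M$ is generated, modulo $\D$, by a single pp formula $\phi$. It is {\bf strictly} $\D$-{\bf atomic} if, moreover, $\overline a$ can be sent by a morphism to any solution of $\phi$ in any module in $\D$. It is $\D$-{\bf pure-projective} if every pure epimorphism from a module in $\D$ onto $M$ splits.

Let $\G(\D)$ be the Gabriel localisation of $\fun$ at the finitely presented functors which vanish on the dual definable category of $\D$. Write $\widehat M$ for the image of $M\otimes_R-$ in $\G(\D)$. We use the following facts; see \cite{Her} and \cite[Chapters 12, 18]{PSL}.

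\begin{itemize}
\item[(G1)] $\G(\D)$ is a locally coherent Grothendieck category. The functor $M\mapsto\widehat M$ is an equivalence from $\D$ to the absolutely pure objects, that is, the $X$ with $\Ext^1(B,X)=0$ for all finitely presented $B$. Pure-exact sequences correspond to exact sequences, and pure-injective hulls to injective hulls. If $A\in\fmod R$, then $\widehat A$ is finitely presented and $\Hom(\widehat A,\widehat D)=\Hom(A,D)$ for $D\in\D$.
\item[(G2)] A pure-injective $N\in\D$ is {\bf neg-isolated} in $\D$ iff $\widehat N$ is the injective hull of a simple object.
\item[(G3)] There is an anti-isomorphism $\phi\mapsto U_\phi$ from the lattice of pp formulas in $n$ variables, modulo $\D$, to the lattice of finitely generated subobjects of $\widehat R^n$. The morphism $\widehat R^n\to\widehat M$ given by a tuple $\overline a$ from $M\in\D$ kills $U_\phi$ iff $\overline a\in\phi(M)$.
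\item[(G4)] Every additive functor $\D\to{\bf Ab}$ which commutes with products and direct limits has the form $D\mapsto\Hom(B,\widehat D)$ with $B$ finitely presented.
\end{itemize}

In a locally coherent category, $\Ext^1(B,-)$ commutes with direct limits when $B$ is finitely presented \cite[\S3]{Sao}. For any Grothendieck category $\A$, the assignment $X\mapsto\Hom(X,-)$ is a duality from $\A$ to the finitely presented functors on its category $\Inj(\A)$ of injectives. In particular $\Inj(\A)$ determines $\A$.

\section{Strictly atomic modules}\label{secatomic}

A $\D$-pure-projective module is strictly $\D$-atomic \cite[4.17]{Pr}, so the next statement strengthens Makkai's theorem in the form \cite[4.11(b)]{Pr}. It is a direct translation of the known completeness of a cotorsion pair.

\begin{prop}\label{pproj}
Over any ring, every finitely presented module $A$ has a $\D$-preenvelope $A\to D_A$ with $D_A$ being $\D$-pure-projective.
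\end{prop}
\begin{proof}
The cotorsion pair generated by the finitely presented objects of $\G(\D)$ is complete \cite[Appendix B]{Sto}. So there is an exact sequence $0\to\widehat A\to X\to Y\to0$ with $X$ absolutely pure and $\Ext^1(Y,\widehat D)=0$ for all $D\in\D$. Write $X=\widehat{D_A}$. By (G1), $A\to D_A$ is a preenvelope. Also $\Ext^1(\widehat A,\widehat D)=0$, so $\Ext^1(X,\widehat D)=0$ for all $D\in\D$. Hence every pure-exact sequence in $\D$ ending at $D_A$ splits.
\end{proof}

It is proved in \cite[4.8]{Pr} that the indecomposable summands of the dual of a strictly atomic module are neg-isolated. The last step of that proof can be run without assuming indecomposability, and then it gives more.

\begin{theorem}\label{dual}
Let $M$ be strictly $\D$-atomic, let $S=\End(M)$, and let $E$ be an injective left $S$-module with essential socle, for instance a minimal injective cogenerator. Then $M^*=\Hom_S(M,E)$ is the pure-injective hull of a direct sum of modules which are neg-isolated in the definable category $\langle M^*\rangle$ generated by $M^*$. In particular $M^*$ has no superdecomposable summand.
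\end{theorem}
\begin{proof}
We work in $\G(\langle M^*\rangle)$. As $M^*$ is pure-injective, it suffices by (G2) to find a simple subobject of $\widehat N$ for each nonzero direct summand $N$ of $M^*$.

For a pp formula $\psi(v)$ for right modules, put $V_\psi=U_{D\psi}$, where $D$ is elementary duality. The map $\psi\mapsto V_\psi$ preserves sums and intersections. By \cite[1.3.12]{PSL}, $D\psi(M^*)$ is the annihilator of $\psi(M)$. So $\psi(M)\subseteq\psi'(M)$ implies $V_\psi\subseteq V_{\psi'}$, and the morphism $\widehat f:\widehat R\to\widehat{M^*}$ given by $f\in M^*$ kills $V_\psi$ iff $f\psi(M)=0$. Note also that if $\psi$ generates the pp-type of $a\in M$ modulo $\D$, then $\psi(M)=Sa$ by strict atomicity.

Take $0\ne f\in N$, choose $a\in M$ with $S\cdot fa$ simple, and let $\psi$ generate the pp-type of $a$. Then $Z=\widehat f(V_\psi)$ is a nonzero subobject of $\widehat N$. Any nonzero subobject of $Z$ contains some $\widehat f(V_\rho)\neq0$ with $\rho\le\psi$. Then $f\rho(M)$ is a nonzero submodule of $S\cdot fa$, so $a=b+c$ with $b\in\rho(M)$ and $fc=0$. Let $\phi$ generate the pp-type of $c$. Then $\psi(M)=Sa\subseteq\rho(M)+\phi(M)$ and $f\phi(M)=f(Sc)=0$. Hence $V_\psi\subseteq V_\rho+V_\phi$ and $\widehat f(V_\phi)=0$, which gives $Z=\widehat f(V_\rho)$. Thus $Z$ is simple.
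\end{proof}

This applies to a tilting module of irrational slope, by \cite[5.1]{Pr}. So its dual, with respect to such an $E$, has no superdecomposable summand, a point left open after \cite[6.4]{Pr}. There is no conflict with \cite[4.10]{Pr}, where the injective used has zero socle.

\section{Injectives modulo the radical}\label{secspec}

From now on $k$ is an algebraically closed field, and categories and functors are $k$-linear. Put $\Lambda=k\langle x_1,x_2,\dots\rangle$.

We recall the {\bf spectral category} $\Spec\A$ of a Grothendieck category $\A$ (\cite{GO}, \cite[V.7]{Ste}). It is obtained by inverting the essential monomorphisms, and it is a Grothendieck category in which every exact sequence splits. The canonical functor $P:\A\to\Spec\A$ is left exact, preserves direct sums, kills no nonzero object, and induces an equivalence $\Inj(\A)/\rad\simeq\Spec\A$. Each subobject of $PX$ is $PX'$ for some $X'\subseteq X$. The object $PX$ is simple iff $X$ is uniform, and $\End(PX)=\End(X)$ if $X$ is simple. By (G1),
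$$\Pinj(\D)/\rad\simeq\Spec\G(\D).$$
If $\N\subseteq\A$ is localising, then every injective is the sum of the hull of an object of $\N$ and an $\N$-torsionfree injective. This gives $\Spec\A\simeq\Spec\N\times\Spec(\A/\N)$.

An {\bf embedding} of spectral categories is a fully faithful functor which preserves direct sums. A {\bf factor} is a full subcategory closed under isomorphisms, direct sums and direct summands; so the image of an embedding is a factor. If $\W$ is a factor, so is the class $\W^\perp$ of objects with no nonzero subobject in $\W$. The whole category is $\W\times\W^\perp$: the sum of the subobjects of an object which lie in $\W$ is again in $\W$, any complement to it is in $\W^\perp$, and there are no nonzero morphisms between $\W$ and $\W^\perp$.

\begin{lemma}\label{CB}
Two spectral categories, each of which embeds in the other, are equivalent.
\end{lemma}
\begin{proof}
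We use Tarski's proof of the Cantor--Bernstein theorem. Let $f:{\cal S}\to{\cal T}$ and $g:{\cal T}\to{\cal S}$ be embeddings. A factor of ${\cal S}$ is determined by the subobjects of a generator that it contains, so the factors form a set. This is a complete lattice under inclusion. The order-preserving map $\W\mapsto g(f(\W)^\perp)^\perp$ therefore has a fixed point $\W$. Then ${\cal S}=\W\times g(f(\W)^\perp)\simeq f(\W)\times f(\W)^\perp={\cal T}$.
\end{proof}

Let $\Spec^0\A$ be the factor generated by the $PX$ with $X$ simple and $\End(X)=k$. It is a product of copies of $\Mod k$, one for each isomorphism class of such $X$. Put $\Spec^1\A=(\Spec^0\A)^\perp$. It consists of the $PM$ such that $M$ has no simple subobject with endomorphism ring $k$.

\begin{definition}
A functor $F:\A\to\B$ between Grothendieck categories is {\bf tight} if it is left exact, preserves direct sums, kills no nonzero object and has the following property. For every $M$ and every $X\subseteq FM$ there is a smallest $X^\natural\subseteq M$ with $X\subseteq F(X^\natural)$, and $X$ is essential in $F(X^\natural)$.
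\end{definition}

\begin{lemma}\label{tight}
A tight functor $F:\A\to\B$ induces an embedding $\Spec\A\to\Spec\B$, and this takes $\Spec^1\A$ into $\Spec^1\B$.
\end{lemma}
\begin{proof}
Let $N\subseteq M$ be essential and $0\ne X\subseteq FM$. Then $F(N\cap X^\natural)$ is a nonzero subobject of $F(X^\natural)$, so it meets $X$. Thus $FN$ is essential in $FM$, and $F$ induces a functor $\overline F$ with $\overline FP=PF$. This functor preserves direct sums. It is exact, because all exact sequences split, and it kills no nonzero object. So it is faithful and reflects isomorphisms.

Every subobject of $\overline FPM$ has the form $PX=\overline FP(X^\natural)$. In particular the graph of any $g:\overline FU\to\overline FV$ is $\overline FW$ for some $W\subseteq U\oplus V$. The projection $W\to U$ becomes invertible under $\overline F$, so it is invertible, and $g$ is the image of $U\simeq W\to V$. Hence $\overline F$ is full.

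Suppose that $X\subseteq FM$ is simple. If $0\ne N\subseteq X^\natural$, then $FN$ meets $X$, so contains it, and $N=X^\natural$. Thus $X^\natural$ is simple, and $\End(X^\natural)\simeq\End(\overline FPX^\natural)\simeq\End(PX)=\End(X)$. The last assertion follows.
\end{proof}

Say that a Grothendieck category has {\bf countable type} if it has a countable generating set of finitely generated objects, between which the Hom-spaces have countable dimension.

\begin{lemma}\label{upper}
(a) If $\A$ is a product of at most $|k|$ categories of countable type, then there is a tight functor $\A\to\Mod\Lambda$.

(b) There is a tight functor $\Mod\Lambda\to\Mod\free$ which preserves simple modules.
\end{lemma}
\begin{proof}
(a) First let $\A$ have countable type, with generating set $\C$. Let $\Gamma$ be the algebra $\bigoplus_{C,C'\in\C}\Hom(C,C')$ with a unit adjoined. It is a quotient of $\Lambda$. The functor $\iota M=\bigoplus_{C\in\C}\Hom(C,M)$, with values in $\Mod\Gamma\subseteq\Mod\Lambda$, is left exact, preserves direct sums and kills no nonzero object.

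A submodule $X\subseteq\iota M$ is spanned by the morphisms $f_i:C_i\to M$ which it contains. Let $X^\natural$ be the sum of their images; this is the smallest subobject with $X\subseteq\iota(X^\natural)$. A nonzero submodule of $\iota(X^\natural)$ contains a nonzero morphism $h:C\to X^\natural$. Pulling back the epimorphism $\bigoplus_iC_i\to X^\natural$ along $h$, we find $g:C'\to C$, with $C'\in\C$, such that $hg$ is nonzero and factors through $\bigoplus_iC_i$. As $C'$ is finitely generated, $hg$ is a finite sum $\sum f_ig_i$, so lies in $X$. Thus $X$ is essential in $\iota(X^\natural)$, and $\iota$ is tight.

For a product indexed by $I\subseteq k$, send $(M_c)_{c\in I}$ to $\bigoplus_c\iota_cM_c$. Let $x_{n+1}$ act as $x_n$ did, and let $x_1$ act on the $c$-th summand as the scalar $c$. Every submodule is the sum of its $x_1$-eigenspaces, so this functor is tight too.

(b) Send $M$ to $M'=\bigoplus_{n\ge0}M^{(n)}$, a sum of copies of $M$, with
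$$m^{(0)}x=0,\quad m^{(0)}y=m^{(1)},\qquad m^{(n)}x=m^{(n-1)},\quad m^{(n)}y=m^{(n+1)}+(mx_n)^{(1)}\quad(n\ge1).$$
This functor is exact and preserves direct sums. It is enough to show that every submodule $X\subseteq M'$ is $N'$ for a submodule $N\subseteq M$.

Put $N=\{m:m^{(0)}\in X\}$. Then $N^{(0)},N^{(1)}\subseteq X$. Suppose that $N^{(n)}\subseteq X$, where $n\ge1$, and let $m\in N$. From $m^{(n)}yx=m^{(n)}+(mx_n)^{(0)}$ we get $mx_n\in N$. Then the formula for $m^{(n)}y$ gives $m^{(n+1)}\in X$. So $N$ is a submodule and $N'\subseteq X$. If an element of $X$ has top term $m^{(n)}$, then applying $x^n$ shows that $m\in N$. Subtracting that term and using induction, we get $X=N'$.
\end{proof}

\section{Modules of irrational slope}\label{secirr}

In this section $R$ is a tubular $k$-algebra and $r$ is a positive irrational. We identify $D^b(\fmod R)$ with $D^b(\coh\X)$ as in (T3). The Euler form $\chi$, the point $z$ and the hearts $\Hh_\theta$ are described in Section \ref{sectub}.

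\subsection{The functor category}

\begin{lemma}\label{heart}
Let $\theta$ be irrational and let $\A$ be the heart of a bounded t-structure on $D^b(\coh\X)$. Suppose that $\deg-\theta\rk$ is positive on the nonzero objects of $\A$, and that $\A$ contains indecomposables $X_1,X_2$ whose classes are linearly independent radical vectors. Then $\A=\Hh_\theta[2n]$ for some $n$.
\end{lemma}
\begin{proof}
By positivity, each indecomposable $Y\in\A$ lies in some $\Hh_\theta[2n(Y)]$. If $n(Y)<n(Y')$, then by (T6) $\Hom(Y,Y'[i])$ can be nonzero only for negative $i$. For such $i$ it vanishes since $\A$ is a heart, so $\chi(Y,Y')=0$. As $\chi(X_i,Y)=-\chi(Y,X_i)$, we have $n(Y)=n(X_i)$ whenever $\chi(X_i,Y)\ne0$.

Since $(\rk Y,\deg Y)\ne(0,0)$, (T3) shows that $\chi(X_i,Y)\ne0$ for some $i$. For $Y=X_2$ this $i$ must be $1$. So $n(Y)$ is a constant $n$, and $\A\subseteq\Hh_\theta[2n]$. Nested hearts of bounded t-structures are equal.
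\end{proof}

The next result is essentially known; compare \cite{KL} for sheaves.

\begin{prop}\label{ident}
There is an irrational $\theta$ such that the finitely presented objects of $\G(\D_r)$ form a category equivalent to $\Hh_\theta$.
\end{prop}
\begin{proof}
Let $C$ be the cotilting module in (T2). The torsion pair with torsionfree class ${\rm Cogen}(C)$ restricts to the torsion pair $(\add{\bf q}_r,\add{\bf p}_r)$ in $\fmod R$, and its torsionfree class is closed under direct limits. By \cite[5.2]{Sao}, its Happel--Reiten--Smal\o\ heart $\G'$ is a locally coherent Grothendieck category whose finitely presented objects are those of $\A=\G'\cap D^b(\fmod R)$. The injectives of $\G'$ are the objects of $\Prod(C)[1]$; see \cite{CGM}, \cite{CS}. Since $\Prod(C)=\Pinj(\D_r)$, the categories $\G'$ and $\G(\D_r)$ have equivalent categories of injectives, so they are equivalent.

The category $\A$ is the heart of a bounded t-structure on $D^b(\fmod R)$, and it is the extension closure of ${\bf q}_r$ and ${\bf p}_r[1]$. By (T1), the form $\chi(h_0,-)+r\chi(h_\infty,-)$ is positive on its nonzero objects. By (T3), this form is $\alpha(\deg-\theta\rk)$ with $\alpha\neq0$ and $\theta$ irrational. Composing the derived equivalence with the shift if necessary, we may assume $\alpha>0$. Now apply \ref{heart}, taking for $X_1,X_2$ homogeneous modules of two different rational slopes greater than $r$.
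\end{proof}

Fix this $\theta$. Write $\G=\G(\D_r)$, identify its finitely presented objects with $\Hh=\Hh_\theta$, and put $\lambda=\deg-\theta\rk$. The function $\lambda$ is additive on exact sequences in $\Hh$ and positive on nonzero objects.

\begin{lemma}\label{coord}
Let $s=(s_1,s_2)$ be a pair of coprime integers with $\epsilon=s_2-\theta s_1>0$. Then there are an irrational $\theta'$ and an equivalence $\Phi:\Hh\to\Hh_{\theta'}$ such that, for all $B\in\Hh$,
$$\rk\Phi B=s_2\rk B-s_1\deg B,\qquad \deg\Phi B-\theta'\rk\Phi B=\lambda(B)/\epsilon .$$
\end{lemma}
\begin{proof}
Choose $\gamma\in{\rm SL}_2({\mathbb Z})$ with $\gamma s=(0,1)$ and, by (T5), an autoequivalence $\Phi$ which acts as $\gamma$ on $(\rk,\deg)$. The first formula holds because $\gamma$ preserves determinants. The linear form $\lambda\gamma^{-1}$ has value $\epsilon$ at $(0,1)$ and vanishes at no nonzero point of ${\mathbb Z}^2$. So it is $\epsilon(\deg-\theta'\rk)$ with $\theta'$ irrational, which is the second formula. By \ref{heart}, $\Phi\Hh$ is an even shift of $\Hh_{\theta'}$, and we adjust $\Phi$ by that shift.
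\end{proof}

\begin{lemma}\label{ctble}
The category $\G$ has countable type.
\end{lemma}
\begin{proof}
For each rational $a/b>\theta$, in lowest terms with $b>0$, fix $\Phi$ as in \ref{coord} for $s=(b,a)$. Let $\C$ consist of all the objects $\Phi^{-1}T$, with $T$ a finite length sheaf concentrated at $z$. Up to isomorphism this is a countable set, and $\Hh$ is Hom-finite.

Let $B\in\Hh$ be indecomposable. If $a/b$ is close enough to $\theta$, then $\rk\Phi B=-b(\deg B-\frac ab\rk B)<0$. So $\Phi B=E[1]$ with $E$ an indecomposable vector bundle. For large $n$ the slope of $E(nz)$ exceeds $\theta'$. The exact sequence $0\to E\to E(nz)\to T\to0$ then gives an exact sequence $0\to E(nz)\to T\to E[1]\to0$ in $\Hh_{\theta'}$. Thus $B$ is a quotient of a member of $\C$, and $\C$ generates $\G$.
\end{proof}

\subsection{Relatively simple objects}

For a vector space $V$ and $A\in\G$, we write $V\otimes A$ for the corresponding direct sum of copies of $A$. Given $A,B\in\Hh$, say that $A$ is $B$-{\bf simple} if $\End(A)=k$, $\Ext^1(B,A)=0$, and the image of every morphism $B\to V\otimes A$ is $U\otimes A$ for some subspace $U\subseteq V$. It is enough to test finite-dimensional $V$.

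If $A$ is $B$-simple, then any $d$ linearly independent morphisms $B\to A$ define an epimorphism $B\to k^d\otimes A$. For otherwise a nonzero functional vanishing on $U$ would give a linear relation between them.

\begin{prop}\label{key}
There is an infinite set ${\cal S}$ of objects of $\Hh$ such that, for each nonzero $B\in\Hh$:

(i) all but finitely many $A\in{\cal S}$ are $B$-simple;

(ii) $\dim\Hom(B,A)$ is unbounded as $A$ ranges over ${\cal S}$.

\noindent This holds for $\Hh=\Hh_\theta$ with any irrational $\theta$.
\end{prop}
\begin{proof}
The even convergents of $\theta$ provide coprime pairs $(a_m,b_m)$ with $0<b_m\to\infty$ and
$$0<\epsilon_m:=b_m\theta-a_m<\frac1{b_m+1},\qquad\mbox{so that}\qquad 1-b_m\epsilon_m>\epsilon_m .$$
Let $\Phi_m:\Hh\to\Hh_{\theta_m}$ be given by \ref{coord} for $s=(-b_m,-a_m)$. Let ${\cal S}$ consist of the objects $\Phi_m^{-1}S_j$, where $S_1,\dots,S_p$ are the simple sheaves at $z$.

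Suppose first that $B$ is indecomposable, and put $E=\Phi_mB$. Then
$$\rk E=b_m\deg B-a_m\rk B=b_m\lambda(B)+\epsilon_m\rk B ,$$
which tends to infinity with $m$. So $E$ is a vector bundle for large $m$. Furthermore, for large $m$,
$$\deg E-(\theta_m+1)\rk E=\lambda(B)\frac{1-b_m\epsilon_m}{\epsilon_m}-\epsilon_m\rk B>\lambda(B)-\epsilon_m\rk B>0 .$$
Hence, for any nonzero $B$ and all large $m$, $E=\Phi_mB$ is a vector bundle and all the indecomposable summands of $E(-z)$ have slope greater than $\theta_m$.

By (T4), $\Ext^1(E,S_j)=0$ and $\sum_j\dim\Hom(E,S_j)=\rk E$. The second equation gives (ii). For (i), let $f:E\to V\otimes S_j$ with $V$ finite-dimensional. As $S_j$ is a simple sheaf with endomorphism ring $k$, the image of $f$ in $\coh\X$ is $U\otimes S_j$ for some subspace $U$. The kernel $K$ of $f$ in $\coh\X$ contains $E(-z)$ by (T4), and $K/E(-z)$ has finite length. So $K$ has no nonzero morphism to an indecomposable bundle of slope less than $\theta_m$, and therefore $K\in\Hh_{\theta_m}$. Thus $0\to K\to E\to U\otimes S_j\to0$ is exact in $\Hh_{\theta_m}$ as well. Since $U\otimes S_j\to V\otimes S_j$ is a split monomorphism, $U\otimes S_j$ is also the image of $f$ in $\Hh_{\theta_m}$.
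\end{proof}

\subsection{Embedding the free algebra}

Using \ref{key}, choose distinct $A_0,A_1,\ldots\in{\cal S}$ such that $A_{n+1}$ is $A_n$-simple and there are linearly independent morphisms $u_{n,0},\dots,u_{n,n}:A_n\to A_{n+1}$. Put $x_0=1$. For a $\Lambda$-module $M$, regard each $x_i$ as a linear map $M\to M$ and define
$$t_n=\sum_{i=0}^nx_i\otimes u_{n,i}:\ M\otimes A_n\to M\otimes A_{n+1},\qquad FM=\varinjlim_n\,(M\otimes A_n,\,t_n).$$

\begin{theorem}\label{embed}
The functor $F:\Mod\Lambda\to\G$ is exact, tight and fully faithful. Its values are absolutely pure, and it takes finite-dimensional simple modules to simple objects.
\end{theorem}
\begin{proof}
Clearly $F$ is exact and preserves direct sums. For each $B\in\Hh$, the object $A_n$ is $B$-simple for all large $n$. So $\Ext^1(B,FM)=\varinjlim M\otimes\Ext^1(B,A_n)=0$, and $FM$ is absolutely pure.

Let $U\subseteq M$ be a subspace. The restriction of $t_n$ to $U\otimes A_n$ is the epimorphism $U\otimes A_n\to U^{n+1}\otimes A_{n+1}$ given by the $u_{n,i}$, followed by the morphism induced by the linear map $(m_i)_i\mapsto\sum m_ix_i$. Therefore
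\begin{equation}\label{growth}
t_n(U\otimes A_n)=(U+Ux_1+\dots+Ux_n)\otimes A_{n+1}.
\end{equation}
Write $[U]_n$ for the image of $U\otimes A_n$ in $FM$. We have the following three facts.

\begin{itemize}
\item[(a)] $[U]_n=[U+Ux_1+\dots+Ux_n]_{n+1}\supseteq[U]_{n+1}$. This is (\ref{growth}).
\item[(b)] If $0\neq m\in M$, then $[km]_n\ne0$. For $A_n$ is finitely presented, so otherwise the image of $km\otimes A_n$ would vanish at some finite stage, contrary to (\ref{growth}).
\item[(c)] Every finitely generated subobject of $FM$ has the form $[U]_n$. For it is the image of a morphism $B\to FM$ with $B\in\Hh$. This morphism factors through $M\otimes A_n$ for all large $n$, and we may take $A_n$ to be $B$-simple.
\end{itemize}

By (b), $F$ kills no nonzero module. Given $X\subseteq FM$, put
$$N=\{m\in M:\ [km]_n\subseteq X\mbox{ for some }n\}.$$
By (a), the condition on $m$ then holds for all larger $n$, and $N$ is a submodule. By (c), $X\subseteq FN$. Suppose that $X\subseteq FN'$ and $m\in N$. Then the image $\overline m\in M/N'$ satisfies $[k\overline m]_n=0$ for some $n$, so $m\in N'$ by (b). Thus $N$ is the smallest submodule with $X\subseteq FN$.

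By (c) applied to $N$, a nonzero subobject of $FN$ contains some $[km]_n$ with $0\ne m\in N$. By (a) it contains $[km]_{n'}$ for all $n'\ge n$. These are nonzero by (b), and lie in $X$ for large $n'$. So $X$ is essential in $FN$, and $F$ is tight.

Being exact and killing no nonzero module, $F$ is faithful and reflects isomorphisms. The graph of a morphism $g:FM\to FM'$ is a direct summand of $F(M\oplus M')$, so it has no proper essential extension there. By tightness it equals $FN$ for some $N\subseteq M\oplus M'$. The projection $N\to M$ is then invertible, and $g$ is the image of $M\simeq N\to M'$. So $F$ is full.

Finally, let $M$ be finite-dimensional and simple, and let $U\ne0$. Repeated use of (a) gives $[U]_n=[M]_{n'}$ for large $n'$. Also by (a), $[M]_{n'}$ is independent of $n'$, so it equals $FM$. By (b) and (c), $FM$ is simple.
\end{proof}

By (G1) we may write $FM=\widehat{F'M}$. Together with \ref{tight} and (G2), this gives the following statement about $R$-modules.

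\begin{cor}\label{modules}
There is a fully faithful functor $F':\Mod\Lambda\to\D_r$ which takes every short exact sequence to a pure-exact sequence and has the following properties.

(i) $H(F'M)\simeq H(F'M')$ iff $M$ and $M'$ have isomorphic injective hulls.

(ii) The endomorphism rings of $H(F'M)$ and of the injective hull of $M$ are isomorphic modulo their radicals.

(iii) $H(F'M)$ is indecomposable iff $M$ is uniform, and superdecomposable iff $M$ is nonzero and has no uniform submodule.

(iv) $H(F'M)$ is neg-isolated in $\D_r$ if $M$ is finite-dimensional and simple.
\end{cor}

\subsection{A Nullstellensatz}

\begin{lemma}\label{bound}
For each $B\in\Hh$ there is $\eta>0$ such that $\eta\rk Q\le\lambda(Q)$ for every quotient $Q$ of $B$ in $\Hh$.
\end{lemma}
\begin{proof}
Choose $\eta$ so that no indecomposable summand of $B$ is a sheaf with slope in $(\theta,\theta+\eta]$. Then $B$ has no nonzero morphism to an indecomposable sheaf with slope in that interval. So each indecomposable summand of $Q$ is either a sheaf of slope greater than $\theta+\eta$ or has negative rank. In both cases $\lambda-\eta\rk$ is positive on it.
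\end{proof}

\begin{prop}\label{null}
Every endomorphism of a finitely generated object of $\G$ is algebraic over $k$. Hence every simple object of $\G$ has endomorphism ring $k$.
\end{prop}
\begin{proof}
Let $\pi:B\to Y$ be an epimorphism with $B\in\Hh$, and let $\xi\in\End(Y)$. The object $Y$ is the direct limit of the $B/K$, where $K$ runs through the finitely generated subobjects of $\ker\pi$. So $\xi\pi$ lifts to some $f:B\to B/K_1$, with $K_1\subseteq\ker\pi$ finitely generated. Put $K_0=0$ and define $K_{n+1}$ by $K_{n+1}/K_1=f(K_n)$. By induction, the $K_n$ form an increasing chain of finitely generated subobjects of $\ker\pi$. In particular they lie in $\Hh$. Put $L_n=K_n/K_{n-1}$. Then $f$ induces epimorphisms $L_n\to L_{n+1}$.

Suppose that all the $L_n$ are nonzero. Since $\sum\lambda(L_n)\le\lambda(B)$, we have $\lambda(L_n)\to0$. By \ref{bound} applied to $L_1$, $\rk L_n\le0$ for large $n$. If $\rk L_n=0$, then $\lambda(L_n)=\deg L_n$ is a positive integer. So in fact $\rk L_n\le-1$ for large $n$, and $\rk(B/K_n)\to+\infty$. As $\lambda(B/K_n)\le\lambda(B)$, this contradicts \ref{bound} applied to $B$.

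Therefore $K_n=K_{n+1}$ for some $n\ge1$, and $f$ induces an endomorphism of $B/K_n$ which lifts $\xi$. Since $\End(B/K_n)$ is finite-dimensional, $\xi$ is algebraic. The last statement follows because $k$ is algebraically closed.
\end{proof}

\subsection{The pure-injectives}

\begin{theorem}\label{main}
Let $R$ be a tubular algebra over an algebraically closed field $k$ and let $r$ be a positive irrational. Then there is a $k$-linear equivalence
$$\Pinj(\D_r)/\rad\ \simeq\ \Inj(\Mod\free)/\rad .$$
Under it, the neg-isolated modules of $\D_r$ correspond to the injective hulls of the simple $\free$-modules with endomorphism ring $k$.
\end{theorem}
\begin{proof}
By \ref{upper}, \ref{ctble} and \ref{embed}, there are tight functors in both directions between $\G$ and $\Mod\Lambda$, and between $\Mod\Lambda$ and $\Mod\free$. By \ref{tight} and \ref{CB}, $\Spec^1\G\simeq\Spec^1(\Mod\free)$.

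It remains to compare the factors $\Spec^0$, that is, to count the simple objects with endomorphism ring $k$. Each simple object of $\Spec(\Mod\Lambda)$ comes from a cyclic module, and $\Lambda$ has at most $|k|^{\aleph_0}$ right ideals because it has countable dimension. So, by \ref{tight}, both counts are at most $|k|^{\aleph_0}$. On the other hand, $\Lambda$ has $|k|^{\aleph_0}$ pairwise non-isomorphic one-dimensional modules. The functors of \ref{embed} and \ref{upper}(b) take these to simple objects which, by \ref{tight}, are pairwise non-isomorphic and have endomorphism ring $k$. So both counts equal $|k|^{\aleph_0}$, and $\Spec^0\G\simeq\Spec^0(\Mod\free)$.

The product of the two equivalences is the one required. By (G2) and \ref{null}, the neg-isolated modules are exactly the simple objects of $\Spec^0\G$.
\end{proof}

A single irrational slope already accounts for the complexity of the whole module category.

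\begin{theorem}\label{whole}
If $\D$ is a definable subcategory of $\Mod R$ which contains $\D_r$, for instance $\Mod R$ itself, then $\Pinj(\D)/\rad\simeq\Inj(\Mod\free)/\rad$.
\end{theorem}
\begin{proof}
Direct sums in $\Pinj(\D)/\rad$ are given by pure-injective hulls of direct sums of modules. So the inclusions $\D_r\subseteq\D\subseteq\Mod R$ induce embeddings of spectral categories. By \ref{main}, \ref{upper}(b) and \ref{CB}, it suffices to embed $\Spec\fun$ in $\Spec(\Mod\Lambda)$.

We apply (T1) to left modules. Let $\C$ consist of the preprojective component, the preinjective component and one tube from each family of positive rational slope. Let $\N$ be the localising subcategory of functors which vanish on $\C$. The quotient $\fun/\N\simeq(\C,{\bf Ab})$ has countable type.

The indecomposables outside $\C$ form $|k|$ tubes. A morphism between modules in two different such tubes is either zero or factors through the additive closure of a chosen tube of intermediate slope. So it is killed by every functor in $\N$. Hence $\N$ is the product, over these tubes ${\bf t}$, of the categories $\N_{\bf t}$ of functors supported on ${\bf t}$. Each $\N_{\bf t}$ has countable type: it is generated by the largest quotients supported on ${\bf t}$ of the countably many functors $\Hom(L,-)$, $L\in{\bf t}$.

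Thus $\Spec\fun\simeq\Spec(\N\times(\C,{\bf Ab}))$, and this embeds in $\Spec(\Mod\Lambda)$ by \ref{upper}(a) and \ref{tight}.
\end{proof}

\begin{cor}
(i) Up to isomorphism, $\D_r$ has exactly $|k|^{\aleph_0}$ neg-isolated indecomposable pure-injectives and exactly $|k|^{\aleph_0}$ which are not neg-isolated.

(ii) If $\Gamma$ is a $k$-algebra of countable dimension which is a right Ore domain, then its division ring of fractions is $\End(N)/\rad$ for some indecomposable pure-injective $N\in\D_r$.

(iii) Suppose that $k$ is countable. Let ${\cal E}$ be any definable subcategory of the modules over a countable $k$-algebra, for instance all the modules over a wild finite-dimensional algebra. Then $\Pinj({\cal E})/\rad$ is equivalent to a direct factor of $\Pinj(\D_r)/\rad$.
\end{cor}
\begin{proof}
For (ii), write $\Gamma$ as a quotient of $\Lambda$ and apply \ref{modules} to the uniform module $\Gamma$.

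For (i), the upper bound and the number of neg-isolated modules were found in the proof of \ref{main}. Now let $x_1$ act on $k[t]$ as $t$, and let the other $x_i$ act as arbitrary scalars. These $|k|^{\aleph_0}$ uniform modules have pairwise non-isomorphic injective hulls. The corresponding pure-injectives $N$ have $\End(N)/\rad\simeq k(t)$, so by \ref{null} they are not neg-isolated.

For (iii), $\G({\cal E})$ has countably many finitely presented objects up to isomorphism, with countable Hom-sets. So \ref{upper}(a), \ref{embed} and \ref{tight} apply.
\end{proof}

\subsection{Atomic and finitely presented objects}

\begin{theorem}\label{super}
If $M\in\D_r$ is nonzero and $\D_r$-atomic, in particular if $M$ is a tilting module of slope $r$, then $H(M)$ is superdecomposable.
\end{theorem}
\begin{proof}
By \ref{key} applied to $-\theta$, every nonzero object of $\Hh_{-\theta}$ has an epimorphism onto some $A\oplus A$ with $A\ne0$. By the duality in (T6), no object of $\Hh$ is uniform.

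The object $\widehat M$ is the directed union of the images of the morphisms $\widehat R^n\to\widehat M$ given by finite tuples. By (G3) and atomicity, each of these morphisms has a kernel of the form $U_\phi$, so its image is finitely presented. Thus every finitely generated subobject of $\widehat M$ lies in $\Hh$, and $\widehat M$ has no uniform subobject. Hence its injective hull $\widehat{H(M)}$ has no indecomposable summand. Tilting modules of slope $r$ are $\D_r$-atomic by \cite[5.1, 6.9]{Pr}.
\end{proof}

\begin{remark}
The radical cannot be omitted from \ref{main}. An equivalence between $\Pinj(\D_r)$ and $\Inj(\Mod\free)$ would give $\G\simeq\Mod\free$. But $\free$ has finitely presented simple modules, while $\Hh$ has no uniform object.
\end{remark}

\begin{theorem}\label{nofp}
The only object of $\D_r$ which is finitely presented in $\D_r$ is $0$.
\end{theorem}
\begin{proof}
Let $D$ be such an object. The functor $\Hom(D,-)$ on $\D_r$ commutes with direct limits and products. By (G4) there is $B\in\Hh$ such that $\Hom(\widehat D,-)\simeq\Hom(B,-)$ on $\Inj(\G)$. Hence $\widehat D\simeq B$, and $B$ is absolutely pure. So $\Ext^1(\tau^{-1}B,B)=0$. By Serre duality this space is dual to $\End(B)$, so $B=0$.
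\end{proof}

\section{Background on tubular algebras and sheaves}\label{sectub}

\paragraph{(T1) Finite-dimensional modules.} See \cite[\S\S5.1, 5.2]{Rin} or \cite[\S2.1]{HP}. The indecomposables of $\fmod R$ form, from left to right, a preprojective component, families ${\cal T}_q$ of tubes for $q\in{\mathbb Q}_{\ge0}\cup\{\infty\}$, and a preinjective component. Each family is indexed by ${\mathbb P}^1(k)$, and each component is countable. There are no nonzero morphisms from right to left, nor between different tubes of one family. If $q'<q<q''$, then every morphism from ${\cal T}_{q'}$ to ${\cal T}_{q''}$ factors through the additive closure of any chosen tube of ${\cal T}_q$. The opposite of a tubular algebra is tubular.

Let $\chi$ be the Euler form. A class $h$ is {\bf radical} if $\chi(h,-)=-\chi(-,h)$. The radical classes form a group of rank $2$, which contains distinguished independent elements $h_0,h_\infty$. For $0<q<\infty$, the modules in homogeneous tubes of ${\cal T}_q$ have classes proportional to $h_0+qh_\infty$. For a positive irrational $r$, let ${\bf p}_r$ and ${\bf q}_r$ be the indecomposables to the left and to the right of $r$. The form $\chi(h_0,-)+r\chi(h_\infty,-)$ is negative on ${\bf p}_r$ and positive on ${\bf q}_r$.

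\paragraph{(T2) Modules of slope $r$.} The definable category $\D_r$ consists of the $M$ with $\Hom({\bf q}_r,M)=0=\Hom(M,{\bf p}_r)$. It contains a pure-injective cotilting module $C$ with ${\rm Cogen}(C)=\{M:\Hom({\bf q}_r,M)=0\}$. Every module in $\D_r$ embeds purely in a module in $\Prod(C)$; see \cite[\S6]{AK} and \cite[6.12]{Pr}. Hence $\Pinj(\D_r)=\Prod(C)$.

\paragraph{(T3) Weighted projective lines.} See \cite{HR}, \cite{GL}, \cite{LM1}. There is a triangle equivalence $D^b(\fmod R)\simeq D^b(\coh\X)$, where $\X$ is a weighted projective line of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The category $\coh\X$ is hereditary and Hom-finite. It has an autoequivalence $\tau$, preserving rank and degree, such that $\Ext^1(E,E')$ is dual to $\Hom(E',\tau E)$. An indecomposable sheaf is either a vector bundle or of finite length, and its slope is $\deg/\rk\in{\mathbb Q}\cup\{\infty\}$. Nonzero morphisms between indecomposable sheaves do not decrease the slope. If $h,h'$ are independent radical classes, then $\chi(h,-)$ and $\chi(h',-)$ span the same rational space of linear forms as $\rk$ and $\deg$.

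\paragraph{(T4) A point of maximal weight.} See \cite{GL}. Let $z$ be a point of the largest weight $p$; in each of the four cases $p$ is the least common multiple of the weights. The degree is normalised so that the simple sheaves $S_1,\dots,S_p$ at $z$ have degree $1$. Twisting by $z$ then adds $1$ to slopes. The natural map $E(-z)\to E$ is zero for $E=S_j$, so every morphism $E\to S_j$ kills the image of $E(-z)$. If $E$ is a vector bundle, this natural map is a monomorphism with cokernel concentrated at $z$, and we have $\Ext^1(E,S_j)=0$ and $\sum_j\dim\Hom(E,S_j)=\rk E$. There are countably many finite length sheaves concentrated at $z$.

\paragraph{(T5) Autoequivalences.} Every element of ${\rm SL}_2({\mathbb Z})$, acting on $(\rk,\deg)$, is induced by a $k$-linear triangle autoequivalence of $D^b(\coh\X)$; see \cite{LM1}, \cite{LM2}. Indeed, the twist by $z$ and the tubular mutation at the $\tau$-orbit of ${\cal O}$ induce elementary matrices which generate this group.

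\paragraph{(T6) The hearts $\Hh_\theta$.} For irrational $\theta$, let $\Hh_\theta$ be the additive closure of the indecomposable sheaves of slope greater than $\theta$ and the shifts $E[1]$ of the indecomposable sheaves of slope less than $\theta$. It is the heart of a bounded t-structure, obtained by tilting at a split torsion pair. The following properties are immediate from (T3). The heart is stable under $\tau^{\pm1}$, and $\deg-\theta\rk$ is positive on its nonzero objects. Each indecomposable of $D^b(\coh\X)$ lies in exactly one $\Hh_\theta[n]$. We have $\Hom(\Hh_\theta,\Hh_\theta[i])=0$ for $i\ne0,1$, and Serre duality holds in $\Hh_\theta$. Finally, dualising a vector bundle negates its slope, so ${\bf R}{\cal H}om(-,{\cal O})[1]$ is a duality between $\Hh_\theta$ and $\Hh_{-\theta}$.

\begin{thebibliography}{99}

\bibitem{AK} L. Angeleri H\"ugel and D. Kussin, Tilting and cotilting modules over concealed canonical algebras, Math. Z. 285 (2017), 821--850.

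\bibitem{CGM} R. Colpi, E. Gregorio and F. Mantese, On the heart of a faithful torsion theory, J. Algebra 307 (2007), 841--863.

\bibitem{CS} P. \v Coupek and J. \v S\v tov\'\i\v cek, Cotilting sheaves on Noetherian schemes, arXiv:1707.01677.

\bibitem{DJL} H. Du, Q. Jiang and Y. Liu, Continuum envelopes on Fargues--Fontaine curves and elliptic curves, arXiv:2404.04551.

\bibitem{GO} P. Gabriel and U. Oberst, Spektralkategorien und regul\"are Ringe im von-Neumannschen Sinn, Math. Z. 92 (1966), 389--395.

\bibitem{GL} W. Geigle and H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, in Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{HR} D. Happel and C. M. Ringel, The derived category of a tubular algebra, in Lecture Notes in Math. 1177, Springer, 1986, 156--180.

\bibitem{HP} R. Harland and M. Prest, Modules with irrational slope over tubular algebras, Proc. London Math. Soc. 110 (2015), 695--720.

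\bibitem{Her} I. Herzog, The Ziegler spectrum of a locally coherent Grothendieck category, Proc. London Math. Soc. 74 (1997), 503--558.

\bibitem{KL} D. Kussin and R. Laking, Cotilting sheaves over weighted noncommutative regular projective curves, arXiv:1911.02485.

\bibitem{LM1} H. Lenzing and H. Meltzer, Sheaves on a weighted projective line of genus one, and representations of a tubular algebra, CMS Conf. Proc. 14 (1993), 313--337.

\bibitem{LM2} H. Lenzing and H. Meltzer, The automorphism group of the derived category for a weighted projective line, Comm. Algebra 28 (2000), 1685--1700.

\bibitem{Mak} M. Makkai, A theorem on Barr-exact categories, with an infinitary generalization, Ann. Pure Appl. Logic 47 (1990), 225--268.

\bibitem{Pol} A. Polishchuk, Classification of holomorphic vector bundles on noncommutative two-tori, Doc. Math. 9 (2004), 163--181.

\bibitem{PSL} M. Prest, Purity, Spectra and Localisation, Cambridge University Press, 2009.

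\bibitem{Pr} M. Prest, Strictly atomic modules in definable categories, arXiv:2109.13750.

\bibitem{Rap} A. Rapa, Simple objects in the heart of a t-structure, PhD thesis, 2019.

\bibitem{RR} I. Reiten and C. M. Ringel, Infinite dimensional representations of canonical algebras, Canad. J. Math. 58 (2006), 180--224.

\bibitem{Rin} C. M. Ringel, Tame Algebras and Integral Quadratic Forms, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{RiW} C. M. Ringel, Tame algebras are wild, Algebra Colloq. 6 (1999), 473--480.

\bibitem{Sao} M. Saor\'\i n, On locally coherent hearts, Pacific J. Math. 287 (2017), 199--221.

\bibitem{Sar} S. Sardar, Geometric hammocks: surface laminations and the Ziegler spectrum of string algebras, arXiv:2611.12931.

\bibitem{Ste} B. Stenstr\"om, Rings of Quotients, Springer, 1975.

\bibitem{Sto} J. \v S\v tov\'\i\v cek, On purity and applications to coderived and singularity categories, arXiv:1412.1615.

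\end{thebibliography}

\end{document}
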